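\documentclass[reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A simple proof of the criterion for a degenerate Keller-Segel system]{A simple proof of the exact criterion for global existence and blow up in a degenerate Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the degenerate Keller-Segel system with diffusion exponent $\frac{2n}{n+2}<m<2-\frac2n$, Chen and Wang showed that, below an explicit level of the free energy, the $L^{\frac{2n}{n+2}}$ norm of the initial density decides between global existence and finite time blow up. We give a short and self-contained proof of their theorem. Solutions are built from a semi-implicit time step, which is a sublinear Dirichlet problem for $\rho^m$. One inequality for this step, together with Sobolev's inequality, gives all the uniform estimates. The proof uses no parabolic theory, no regularized equation and no Gagliardo-Nirenberg interpolation, and it treats all $m$ and $n$ at once.
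\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the Cauchy problem
\begin{equation}\label{KS}
\left\{
\begin{aligned}
&\rho_t=\Delta\rho^m-\dv(\rho\nabla c), && x\in\R^n,\ t>0,\\
&-\Delta c=\rho, && x\in\R^n,\ t>0,\\
&\rho(x,0)=\rho_0(x), && x\in\R^n,
\end{aligned}
\right.
\end{equation}
where $n\ge3$ and
\[
q:=\frac{2n}{n+2}<m<2-\frac2n .
\]
Here $\rho\ge0$ is a density of cells and $c=K*\rho$ is the concentration of the chemical that attracts them. The kernel is $K(x)=|x|^{2-n}/(n(n-2)\alpha(n))$, with $\alpha(n)$ the volume of the unit ball.

The model goes back to Patlak \cite{Pat} and to Keller and Segel \cite{KS}. With linear diffusion in the plane, the mass $8\pi$ separates global existence from blow up \cite{BDP}. For $n\ge3$, solutions are global when $m>2-\frac2n$, and both behaviours occur for smaller $m$ \cite{Sug,SK}. The endpoints $m=2-\frac2n$ and $m=q$ were studied in \cite{BCL} and \cite{CLW}.

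The criterion between these endpoints, Theorem \ref{main} below, is due to Chen and Wang \cite{CW}. Kimijima, Nakagawa and Ogawa \cite{KNO} found a threshold in terms of an extremal function. Bian and Bu \cite{BB} and Zhou, Chen and Lei \cite{ZCL} treated Riesz potentials. The proofs in \cite{CW,BB,ZCL} start from global smooth solutions of a regularized quasilinear nonlocal parabolic system and estimate them by Gagliardo-Nirenberg inequalities, followed in \cite{BB} by a Moser iteration. Our aim is a simpler proof of the theorem of \cite{CW}.

We write $\|\cdot\|_p$ for the $L^p$ norm in space. The criterion involves the mass $M_0=\|\rho_0\|_1>0$ and the free energy
\[
\F(\rho)=\frac{E(\rho)}{m-1}-\frac{W(\rho)}2,\qquad
E(\rho)=\int\rho^m,\qquad W(\rho)=\int\rho\,K*\rho .
\]
Let $I=[0,T)$ or $[0,T]$. A \emph{weak solution} on $I$ is a weakly continuous curve $t\mapsto\rho(t)\ge0$ in $L^m$, bounded in $L^1\cap L^m$ on compact subintervals, such that
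\begin{equation}\label{weak}
\int\rho(t)\varphi=\int\rho_0\varphi+\int_0^tQ(\rho(\sigma),\varphi)\,d\sigma
\qquad\text{for all }t\in I,\ \varphi\in C_c^\infty(\R^n),
\end{equation}
where
\[
Q(\rho,\varphi)=\int\rho^m\Delta\varphi-\frac{n-2}2\iint
\frac{(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))}{|x-y|^2}K(x-y)\rho(x)\rho(y)\,dx\,dy .
\]
This is the usual symmetrized formulation \cite{SeS,BB,ZCL}. If in addition $\rho\in L^2_{\rm loc}$, then $Q(\rho,\varphi)=\int(\rho^m\Delta\varphi+\rho\nabla c\cdot\nabla\varphi)$. Indeed, $\nabla K$ is odd, and Fubini's theorem applies by Proposition \ref{HLS} below with $\mu=n-1$. For such $\rho$, \eqref{weak} is therefore \eqref{KS} in the sense of distributions.

By a \emph{solution} we mean a weak solution with $\F(\rho(t))\le\F(\rho_0)$ on $I$. It is \emph{maximal} if it cannot be extended to a solution on a larger interval.

\begin{thm}[Chen and Wang]\label{main}
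Let $\rho_0\in L^1_+(\R^n)\cap L^m(\R^n)$ and $\F(\rho_0)<\F^*$.
\begin{enumerate}
\item If $\|\rho_0\|_{q}<(s^*)^{\frac{n-2}{2n(m-1)}}$, there is a solution on $[0,\infty)$. It satisfies \eqref{KS} in the sense of distributions, and for every $T>0$
\begin{gather}
\rho\in L^\infty(0,\infty;L^1_+(\R^n)\cap L^m(\R^n)),\notag\\
\rho\in L^{m+1}(\R^n\times(0,T)),\quad
\nabla\rho\in L^2(0,T;L^r(\R^n)),\quad
\partial_t\rho\in L^2(0,T;W^{-1,s}(\R^n)),\label{reg}
\end{gather}
where $r=\min\{2,\frac{2m}{3-m}\}$ and $s=\frac{2m}{m+1}$ both lie in $(1,2]$.
\item If $\|\rho_0\|_{q}>(s^*)^{\frac{n-2}{2n(m-1)}}$ and $\int|x|^2\rho_0<\infty$, then maximal solutions exist. Each of them is defined on a bounded interval $[0,T^*)$, and
\[
\lim_{t\to T^*}\|\rho(t)\|_m=+\infty .
\]
\end{enumerate}
With $C(n)$ as in \eqref{Cn}, the constants are
\begin{align}
\F^*&=\frac{2-\frac2n-m}{(m-1)(1-\frac2n)}\Big(\frac{2n^2\alpha(n)}{C(n)}\Big)^{\frac{n(m-1)}{2n-2-mn}}M_0^{\frac{2n-m(n+2)}{2n-2-mn}}>0,\label{Fstar}\\
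s^*&=\Big(\frac{2n^2\alpha(n)}{C(n)}\,M_0^{\frac{2n-m(n+2)}{n-2}}\Big)^{\frac{n(m-1)}{2n-2-mn}}.\label{sstar}
\end{align}
\end{thm}

\begin{rem}
The class of solutions in (2) is left implicit in \cite{CW}. The argument there uses conservation of mass, decay of the free energy, continuity in time and the identity for the second moment. We assume only $\F(\rho(t))\le\F(\rho_0)$ and prove the other properties that we need. We also carry out the passage to the limit and the continuation argument, which are not written out in \cite{CW}.
\end{rem}

\begin{rem}
The proof is simpler than that of \cite{CW} in three places.
\begin{enumerate}
\item[(a)] The regularized parabolic system is replaced by the elliptic problem \eqref{step}. Because $m>1$, this is a sublinear perturbation of Poisson's equation for $g^m$, and Schauder's theorem solves it directly.
\item[(b)] The mass bound, the decay of the energy and the gradient bound all come from the single inequality \eqref{Lp}, whose right side is absorbed by a truncation. This removes both Gagliardo-Nirenberg computations of \cite{CW} and the case distinctions at $m=\frac32$ and $n=6$. The bound on $\partial_t\rho$ is read off from the dissipation, so $\nabla\rho^m$ and $\rho\nabla c$ are not estimated separately.
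\item[(c)] The splitting of $\F$ and the study of a concave auxiliary function are replaced by one implication, in Lemma \ref{alt}.
\end{enumerate}
\end{rem}

\begin{rem}
We keep from \cite{CW} the potential well strategy (compare \cite{PS}), the powers $m$ and $3-m$ in the $L^p$ estimates, and the use of the second moment. Treating the concave part of an energy explicitly is Eyre's convex splitting \cite{Eyre}. It is well known in the numerical analysis of Keller-Segel and aggregation-diffusion equations \cite{SaS,ABPP,BCH}. Other time discretizations are used in \cite{JuL} and, for a related supercritical system, in \cite{HL}. The truncation of large densities follows \cite{JL,CC}. What we add is the way these devices are combined into a complete proof.
\end{rem}

The constants come from the Hardy-Littlewood-Sobolev inequality \cite[Theorem 4.3]{LL}.

\begin{prop}\label{HLS}
If $0<\mu<n$, $a,b>1$ and $\frac1a+\frac1b+\frac\mu n=2$, then
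\[
\iint\frac{|f(x)|\,|g(y)|}{|x-y|^{\mu}}\,dx\,dy\le C\|f\|_a\|g\|_b .
\]
For $\mu=n-2$ and $a=b=q$, the best constant is
\begin{equation}\label{Cn}
C(n)=\frac{\pi^{(n-2)/2}}{\Gamma(n/2+1)}\Big(\frac{\Gamma(n/2)}{\Gamma(n)}\Big)^{-2/n}.
\end{equation}
\end{prop}

Set
\[
\gamma=\frac{n-2}{n(m-1)},\quad
\kappa=\frac{C(n)}{n(n-2)\alpha(n)},\quad
E^*=M_0^{\frac{2n-m(n+2)}{n-2}}s^*,\quad
W^*=\frac{2n}{n-2}E^* .
\]
Since $\frac1{\gamma-1}=\frac{n(m-1)}{2n-2-mn}$, the definitions \eqref{sstar} and \eqref{Fstar} amount to
\begin{equation}\label{const}
W^*=\kappa(s^*)^\gamma,\qquad \F^*=\frac{E^*}{m-1}-\frac{W^*}2 .
\end{equation}

\begin{lem}\label{alt}
Let $\rho\in L^1_+\cap L^m$ have mass $M_0$. Then
\begin{equation}\label{chain}
\frac{W(\rho)}{W^*}\le\frac{\|\rho\|_q^2}{(s^*)^\gamma}\le\Big(\frac{E(\rho)}{E^*}\Big)^\gamma .
\end{equation}
If $\F(\rho)<\F^*$, these three numbers are all less than $1$ or all greater than $1$.
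\end{lem}

\begin{proof}
The first inequality is Proposition \ref{HLS}. The second is H\"older's inequality $\|\rho\|_q^2\le M_0^{2-m\gamma}E(\rho)^\gamma$. If $\F(\rho)<\F^*$, then by \eqref{const}, $W(\rho)\le W^*$ implies $E(\rho)<E^*$.
\end{proof}

The two cases of Theorem \ref{main} are these two alternatives for $\rho_0$. In Section 2 we show that a solution never passes from one alternative to the other, construct solutions and prove (1). In Section 3 we prove (2).

\section{Existence of weak solution}

Both parts of the theorem use the following local result, which has no smallness assumption.

\begin{prop}\label{local}
Let $\rho_0\in L^1_+\cap L^m$ and $E(\rho_0)\le L$. There is $T_0=T_0(n,m,M_0,L)>0$ such that \eqref{KS} has a solution on $[0,T_0]$ which satisfies \eqref{reg} with $T=T_0$.
\end{prop}

Step 1 concerns arbitrary weak solutions. Steps 2--4 prove the proposition, and Step 5 deduces global existence.

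\medskip
\noindent{\bf Step 1.} Conservation of mass and invariance of the two alternatives.

\begin{lem}\label{basic}
Let $\rho$ be a weak solution.
\begin{enumerate}
\item[(i)] Identity \eqref{weak} holds for all smooth $\varphi\ge0$ with $D^2\varphi$ bounded and $\int\rho_0\varphi<\infty$. In particular $\int\rho(t)=M_0$.
\item[(ii)] For $\varepsilon,L>0$ there is $C=C(\varepsilon,L,M_0,m,n)$ such that
\[
|W(\rho(t_2))-W(\rho(t_1))|\le\varepsilon+C(t_2-t_1)
\qquad\text{whenever } E(\rho)\le L\text{ on }[t_1,t_2].
\]
Hence $W(\rho(t))$ is continuous and $\F(\rho(t))$ is lower semicontinuous in $t$.
\item[(iii)] If $\rho$ is a solution and $\F(\rho_0)<\F^*$, then every $\rho(t)$ satisfies the same alternative of Lemma \ref{alt} as $\rho_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(\R^n)$ be radially nonincreasing and equal to $1$ near $0$, and put $\chi_R=\chi(\cdot/R)$. Bounding the integrands of $Q$ pointwise gives
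\begin{equation}\label{Qbound}
|Q(\rho,\varphi)|\le C\|D^2\varphi\|_\infty\big(E(\rho)+W(\rho)\big).
\end{equation}

(i) The second derivatives of $\chi_R\varphi$ are bounded uniformly in $R\ge1$. Insert $\chi_R\varphi$ in \eqref{weak} and let $R\to\infty$, using dominated convergence in $Q$ and monotone convergence in the other two terms.

(ii) Put $g=\rho(t_2)-\rho(t_1)$ and $h=\rho(t_2)+\rho(t_1)$. Then
\[
W(\rho(t_2))-W(\rho(t_1))=\int g\,(\chi_\delta K)*h+\int g\varphi,
\qquad \varphi=((1-\chi_\delta)K)*h .
\]
By Young's inequality, the first term is at most $4L^{2/m}\|\chi_\delta K\|_a$ in absolute value, where $a=\frac m{2m-2}$. Since $q<m<2$, we have $1<a<\frac n{n-2}$, so this is less than $\varepsilon$ for small $\delta$. The function $\varphi\ge0$ and its second derivatives are bounded by $C_\delta M_0$. By (i), \eqref{Qbound} and \eqref{chain}, $|\int g\varphi|\le C(t_2-t_1)$. The assertion on $\F$ follows because $E$ is weakly lower semicontinuous.

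(iii) By Lemma \ref{alt}, the continuous function $W(\rho(t))$ never takes the value $W^*$.
\end{proof}

\noindent{\bf Step 2.} One time step.

Let $B$ be a ball centred at $0$. Functions on $B$ are extended by zero. We use one fact from linear elliptic theory \cite[Theorems 8.16, 8.29 and 9.15]{GT}: for bounded $h$ and $H$, the solution $u\in H^1_0(B)$ of $-\Delta u=h+\dv H$ satisfies
\begin{equation}\label{ell}
\|u\|_{C^\theta(\overline B)}\le C_B(\|h\|_\infty+\|H\|_\infty)
\end{equation}
for some $\theta>0$, and $\nabla u$ is bounded if $H=0$.

Define $W_B$ and $\F_B$ like $W$ and $\F$, with the Dirichlet Green function $G_B(x,y)$ in place of $K(x-y)$. The quadratic form $W_B$ is nonnegative. Moreover $0\le G_B\le K$, and $G_B\to K$ pointwise as the radius tends to infinity.

For bounded $g\ge0$ with $g^m\in H^1_0(B)$, set
\[
D_p(g)=\int g^{p-m-1}|\nabla g^m|^2 .
\]
Integrals that contain negative powers of $g$ are taken over $\{g>0\}$. Recall that $\nabla g^m=0$ a.e.\ outside this set.

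\begin{lem}\label{onestep}
Let $\tau>0$ and $0\le f\in L^\infty(B)$, and let $V\in H_0^1(B)$ solve $-\Delta V=f$. There is a bounded $g\ge0$ with $g^m\in H^1_0(B)$ such that, weakly in $B$,
\begin{equation}\label{step}
g-f=\tau\dv j,\qquad j=\nabla g^m-g\nabla V .
\end{equation}
It satisfies $\int g\le\int f$ and
\begin{gather}
\frac1{p-1}\int(g^p-f^p)+\frac pm\,\tau D_p(g)\le\tau\int fg^p,\qquad 1<p\le m,\label{Lp}\\
\F_B(g)-\F_B(f)\le\frac{E(g)-E(f)}{m-1}-\int(g-f)V\le-\tau\int\frac{|j|^2}g .\label{energy}
\end{gather}
\end{lem}

\begin{proof}
Given $v\in C(\overline B)$, let $u\in H^1_0(B)$ solve
\[
-\tau\Delta u=f-v_+^{1/m}-\tau\dv\big(v_+^{1/m}\nabla V\big).
\]
By \eqref{ell}, the map $v\mapsto u$ is continuous and compact on $C(\overline B)$, and $\|u\|_\infty\le C(1+\|v\|_\infty^{1/m})$. As $m>1$, it maps a large closed ball of $C(\overline B)$ into itself. Schauder's theorem gives a fixed point $u$. Testing with $\phi=\min\{u,0\}$ gives $\tau\|\nabla\phi\|_2^2=\int f\phi\le0$. So $u\ge0$, and $g=u^{1/m}$ solves \eqref{step}.

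For $\delta>0$, test \eqref{step} with $\beta(u)$, where $\beta(z)=\frac p{p-1}\big[(z+\delta)^{\frac{p-1}m}-\delta^{\frac{p-1}m}\big]$. We have $g\nabla\beta(u)=\nabla\Psi(u)$ with $\Psi(u)=\int_0^uz^{1/m}\beta'(z)\,dz\le g^p$. Hence
\[
\int(g-f)\beta(u)+\tau\int\beta'(u)|\nabla u|^2=\tau\int\nabla V\cdot\nabla\Psi(u)=\tau\int f\Psi(u)\le\tau\int fg^p .
\]
As $\delta\downarrow0$, the second integral increases to $\frac pmD_p(g)$, and $\beta(u)\to\frac p{p-1}g^{p-1}$ uniformly. Since $pg^{p-1}(g-f)\ge g^p-f^p$, we obtain \eqref{Lp}. Dropping $D_p$, multiplying by $p-1$ and letting $p\downarrow1$ gives $\int g\le\int f$.

Finally, \eqref{Lp} with $p=m$, and \eqref{step} tested with $V$, read
\begin{align*}
\frac{E(g)-E(f)}{m-1}&\le\tau\int\nabla u\cdot\nabla V-\tau\int\frac{|\nabla u|^2}g,\\
-\int(g-f)V&=\tau\int\nabla u\cdot\nabla V-\tau\int g|\nabla V|^2 .
\end{align*}
Their sum is the second inequality in \eqref{energy}. The two sides of the first inequality differ by $\frac12W_B(g-f)\ge0$.
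\end{proof}

\noindent{\bf Step 3.} Uniform estimates.

Let $N\in\mathbb N$ and $\tau=T_0/N$, with $T_0$ to be chosen below. Let $B$ have radius $N$, and put $f_0=\min\{\rho_0,1/\tau\}\mathbf 1_B$. For $1\le k\le N$, let $(f_k,V_k,j_k)$ be the triple $(g,V,j)$ given by Lemma \ref{onestep} for $f=f_{k-1}$. Every $f_k$ has mass at most $M_0$.

\begin{lem}\label{uniform}
There are $T_0,C>0$, depending only on $n,m,M_0,L$, such that $E(f_k)\le2L$ and $\|\nabla V_k\|_2\le C$ for all $k$, and
\begin{equation}\label{bounds}
\tau\sum_{k=1}^N\Big(\|f_k\|_{m+1}^{m+1}+\|\nabla f_k\|_r^2+\|j_k\|_s^2\Big)\le C .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $E(f_{k-1})\le2L$, and write $g=f_k$. By \eqref{energy} and Proposition \ref{HLS},
\[
E(g)\le2L+(m-1)\kappa\|f_{k-1}\|_q\|g\|_q\le C\big(1+E(g)^{1/m}\big).
\]
So $E(g)\le L'$ for some $L'=L'(n,m,M_0,L)$.

Let $1<p\le m$. The function $v=g^{(m+p-1)/2}$ belongs to $H^1_0(B)$, and $\|\nabla v\|_2^2\le D_p(g)$. (Here and below, the chain rule for a power $u^a$ of $u=g^m$ follows by approximation with $(u+\delta)^a-\delta^a$.) For $\lambda>0$, the inequalities of H\"older and Sobolev give
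\[
\int g^{p+1}\le\lambda\int g^p+\int_{\{g>\lambda\}}g^{2-m}v^2
\le\lambda(M_0+L')+S_n\Big(\int_{\{g>\lambda\}}g^{\frac{n(2-m)}2}\Big)^{\frac2n}D_p(g),
\]
where $S_n$ depends only on $n$. The last integral is at most $\lambda^{\frac{n(2-m)}2-m}L'$, and this exponent is negative exactly because $m>q$. Fixing $\lambda$ large, we get
\begin{equation}\label{absorb}
\int f_k^{p+1}\le\frac14D_p(f_k)+C_1,\qquad C_1=C_1(n,m,M_0,L).
\end{equation}
Set $T_0=(2-m)L/C_1$.

Now let $1\le l\le N$, and assume that $E(f_k)\le2L$ for all $k<l$. This is true for $l=1$. By Young's inequality and $\tau f_0\le1$,
\[
\tau\sum_{k=1}^l\int f_{k-1}f_k^p\le\tau\sum_{k=0}^l\int f_k^{p+1}\le\int\rho_0^p+\tau\sum_{k=1}^l\int f_k^{p+1}.
\]
Sum \eqref{Lp} over $k$, and use \eqref{absorb} and $\frac pm>\frac12$. This gives
\begin{equation}\label{sum}
\frac1{p-1}\int f_l^p+\frac\tau4\sum_{k=1}^lD_p(f_k)\le\frac p{p-1}\int\rho_0^p+C_1T_0 .
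\end{equation}
For $p=m$ we find $E(f_l)\le mL+C_1T_0=2L$. By induction, this bound and \eqref{sum} hold for all $l\le N$. In particular $\|\nabla V_k\|_2^2=W_B(f_{k-1})\le C$.

The first term in \eqref{bounds} is bounded by \eqref{absorb} and \eqref{sum} with $p=m$. For the second, take $p=\min\{m,3-m\}$, so that $\frac1r=\frac12+\frac{3-m-p}{2m}$. Since $\nabla f_k=\frac1mf_k^{1-m}\nabla f_k^m$, H\"older's inequality gives
\[
\|\nabla f_k\|_r^2\le\|f_k\|_m^{3-m-p}D_p(f_k),
\]
and \eqref{sum} applies. For the third, H\"older's inequality and \eqref{energy} give
\[
\tau\sum_{k=1}^N\|j_k\|_s^2\le\tau\sum_{k=1}^N\|f_k\|_m\int\frac{|j_k|^2}{f_k}\le C\big(\F_B(f_0)-\F_B(f_N)\big)\le C.\qedhere
\]
\end{proof}

\noindent{\bf Step 4.} Passage to the limit.

Put $(\rho_\tau,c_\tau,j_\tau)(t)=(f_k,V_k,j_k)$ for $(k-1)\tau<t\le k\tau$, and $\rho_\tau(t)=f_0$ for $t\le0$. Write $t_\tau=\tau\lceil t/\tau\rceil$. For $\varphi\in C_c^\infty(B)$ and $0\le t\le T_0$, summing \eqref{step} gives
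\begin{equation}\label{discrete}
\int(\rho_\tau(t)-f_0)\varphi=-\int_0^{t_\tau}\!\!\int j_\tau\cdot\nabla\varphi
=\int_0^{t_\tau}\!\!\int\big(\rho_\tau^m\Delta\varphi+\rho_\tau\nabla c_\tau\cdot\nabla\varphi\big).
\end{equation}
We let $N\to\infty$ and pass to subsequences without relabelling.

By \eqref{bounds} and \eqref{discrete}, $|\int(\rho_\tau(t)-\rho_\tau(t'))\varphi|\le C_\varphi(|t-t'|+\tau)^{1/2}$. A diagonal argument over rational times therefore yields a weakly continuous curve $\rho\ge0$, bounded in $L^1\cap L^m$, with $\rho(0)=\rho_0$ and
\[
\rho_\tau(t)\rightharpoonup\rho(t),\qquad \rho_\tau(t-\tau)\rightharpoonup\rho(t)\qquad\text{in }L^m\text{ for every }t\in[0,T_0].
\]
Let $\omega_\delta$ be a standard mollifier in $x$. Then $\omega_\delta*\rho_\tau\to\omega_\delta*\rho$ pointwise and boundedly, while $\|\rho_\tau-\omega_\delta*\rho_\tau\|_{L^2(0,T_0;L^r)}\le C\delta$ by \eqref{bounds}. Hence $\rho_\tau\to\rho$ in $L^1_{\rm loc}(\R^n\times[0,T_0])$ and almost everywhere. By the bound in $L^{m+1}$, the convergence also holds in $L^2_{\rm loc}$.

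For each $t>0$, $c_\tau(t)$ is bounded in $L^{2n/(n-2)}$ by Sobolev's inequality, and $-\Delta c_\tau(t)=\rho_\tau(t-\tau)$ in $B$. Any weak limit point differs from $c(t)=K*\rho(t)$ by a harmonic function in $L^{2n/(n-2)}(\R^n)$, which must vanish. Thus $\nabla c_\tau\rightharpoonup\nabla c$ in $L^2(\R^n\times(0,T_0))$.

Since $m<2$, these convergences suffice to pass to the limit in \eqref{discrete}. So $\rho$ is a weak solution. It satisfies \eqref{reg} by \eqref{bounds}, because $\partial_t\rho$ is the divergence of a weak limit of $j_\tau$ in $L^2(0,T_0;L^s)$.

It remains to check the energy inequality. By Lemma \ref{basic}(i), $\int\rho_\tau(t)\le M_0=\int\rho(t)$. For a.e.\ $t$, dominated convergence then gives
\[
\|\rho_\tau(t)-\rho(t)\|_1\le2\int(\rho(t)-\rho_\tau(t))_+\to0 .
\]
By interpolation $\rho_\tau(t)\to\rho(t)$ in $L^q$, so $W(\rho_\tau(t))\to W(\rho(t))$. From $\F\le\F_B$ and \eqref{energy} we obtain
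\[
\F(\rho(t))\le\liminf\F_B(\rho_\tau(t))\le\lim\F_B(f_0)=\F(\rho_0),
\]
the last equality by dominated convergence. By Lemma \ref{basic}(ii), the inequality $\F(\rho(t))\le\F(\rho_0)$ extends to every $t\in[0,T_0]$. This proves Proposition \ref{local}.\qed

\medskip
\noindent{\bf Step 5.} Proof of the existence result in Theorem \ref{main}.

A solution on $[0,T]$, followed by a solution that starts from $\rho(T)$, is again a solution. In case (1), Lemma \ref{basic} shows that every solution has mass $M_0$ and satisfies $E(\rho(t))<E^*$. So Proposition \ref{local} can be applied at the times $0,T_0,2T_0,\dots$, always with $L=E^*$ and hence with the same $T_0$. The resulting global solution is bounded in $L^1\cap L^m$ and satisfies \eqref{reg}. In particular it lies in $L^2_{\rm loc}$, so it solves \eqref{KS} in the sense of distributions.\qed

\section{Blow up of the solution}

We first bound the time of existence. We then show that a solution can end only through the divergence of its $L^m$ norm.

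\subsection{Decay of the second moment}
Let $m_2(t)=\int|x|^2\rho(t)$.

\begin{lem}\label{moment}
In case (2) of Theorem \ref{main}, every solution satisfies
\[
0\le m_2(t)\le m_2(0)-2(n-2)\big(\F^*-\F(\rho_0)\big)\,t .
\]
\end{lem}

\begin{proof}
By Lemma \ref{basic}(iii), $E(\rho(t))>E^*$ for all $t$. By \eqref{const}, $\F^*/E^*=\frac1{m-1}-\frac n{n-2}$. Since $\F^*>0$, it follows that
\begin{align*}
Q(\rho,|x|^2)=2nE(\rho)-(n-2)W(\rho)&=2(n-2)\Big(\F(\rho)-\F^*\frac{E(\rho)}{E^*}\Big)\\
&\le2(n-2)\big(\F(\rho_0)-\F^*\big).
\end{align*}
Now take $\varphi=|x|^2$ in Lemma \ref{basic}(i).
\end{proof}

\subsection{Continuation of the solution}

\begin{lem}\label{cont}
A solution on $[0,T)$ with $T<\infty$ and $\liminf_{t\to T}\|\rho(t)\|_m<\infty$ is not maximal.
\end{lem}

\begin{proof}
By \eqref{chain} there are $\Lambda>0$ and times $t_i\uparrow T$ with $W(\rho(t_i))\le\Lambda$. Whenever $W(\rho(t))\le\Lambda+1$, the energy inequality gives $E(\rho(t))\le L:=|\F(\rho_0)|+\Lambda+1$.

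Suppose that $W(\rho(t))$ reaches $\Lambda+1$ after $t_i$, for the first time at $t'<T$. Lemma \ref{basic}(ii) on $[t_i,t']$ gives $1\le\frac12+C(T-t_i)$ with $C$ independent of $i$. This is false for large $i$. Hence $E(\rho(t))\le L$ for all $t$ close to $T$.

By \eqref{weak} and \eqref{Qbound}, $\rho(t)$ then has a weak limit $\rho(T)$ in $L^m$, and $\rho$ is a weak solution on $[0,T]$. Lemma \ref{basic}(ii) gives $\F(\rho(T))\le\F(\rho_0)$. So $\rho$ is a solution on $[0,T]$, and Proposition \ref{local} continues it beyond $T$.
\end{proof}

\subsection{Proof of the blow-up result in Theorem \ref{main}}
A solution exists by Proposition \ref{local}, and every solution extends to a maximal one by Zorn's lemma. By Proposition \ref{local} again, the interval of a maximal solution has the form $[0,T^*)$ with $T^*>0$. Lemma \ref{moment} gives
\[
T^*\le\frac{m_2(0)}{2(n-2)(\F^*-\F(\rho_0))}<\infty ,
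\]
and Lemma \ref{cont} gives $\|\rho(t)\|_m\to\infty$ as $t\to T^*$.\qed

\end{document}
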